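\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\K}{{\bf K}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf FRAMED CHORD DIAGRAMS ON A LINE DO NOT COMMUTE}\\
\vspace{0.4in}
{\footnotesize ABSTRACT}\\
{\ }\\
\parbox{4.5in}{\footnotesize \ \ \ \ \ We prove that the algebra of framed
linear chord diagrams modulo the 4-term relations is not commutative,
answering a question of Ilyutko and Manturov. Over every coefficient ring it
contains a free associative algebra on infinitely many explicit primitive
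generators. We also find where commutativity first fails: over a field of
characteristic other than 2 and 3, diagrams with at most six chords between
them always commute, while there are diagrams with three and four chords which
do not.}\\
\vspace{0.4in}
\end{center}
\tableofcontents

\section{Introduction} \label{S:intro}

Chord diagrams modulo the 4-term relation form a commutative Hopf algebra, and
much of the structure theory of finite type knot invariants rests on this fact
\cite{bn}. Lando \cite{la} introduced {\it framed} chord diagrams, whose
chords come in two kinds, to play the same role for finite order
$J$-invariants of plane curves. The two kinds correspond to direct and inverse
self-tangencies. Multiplying these diagrams has proved troublesome. Karev
\cite{ka} showed that a framed diagram can be multiplied by an ordinary one,
but Ilyutko and Manturov \cite{im} found that the connected sum of two framed
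diagrams depends on where the circles are cut.

If the diagrams are drawn on a line, concatenation does give an algebra, which
we call $\LL$. The usual proof of commutativity closes the line into a circle,
and so is no longer available. Whether $\LL$ is commutative was left
unresolved in \cite{im}, and was recently recorded as still open by Manturov
\cite[Section 2]{ma}.

The goal of this paper is to answer the question. We show that $\LL$ contains
a free algebra of infinite rank (Theorem~\ref{T:free}). In characteristic
other than 2 and 3, we show that the least degree of a nonzero commutator is
exactly seven (Theorems~\ref{T:seven} and~\ref{T:six}).

In section~\ref{S:prelim} we will define $\LL$, two families of primitive
elements, and a homomorphism from $\LL$ to an enveloping algebra. In
section~\ref{S:non} we will use the leading terms of this homomorphism to turn
commutators of diagrams into calculations with words in two letters. This
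gives both the commutator of degree seven and the free subalgebra. In
section~\ref{S:low} we change to a basis of {\it even} and {\it odd} chords,
and use it to prove commutativity through degree six.

{\it Remark:} The closest earlier results concern string links with two
components. Duzhin and Karev \cite{dk} used the $gl_N$ weight system to detect
their orientation in degree seven, and Meilhan and Yasuhara \cite{my} proved
that their group of $C_k$-equivalence classes is abelian for $k<7$ and
nonabelian for $k>7$. The {\it parity map} of \cite{im} sends framed diagrams
to diagrams on two strands. Its image consists of elements symmetric in the
two strands, so those results do not by themselves decide the question for
$\LL$. Our homomorphism amounts to the parity map followed by the $gl_N$
weight system; Lie algebra weight systems for framed diagrams have also been
studied by Ilyutko and Nikonov \cite{in}. The description of the Poisson
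bracket by derivations of a free algebra goes back to Drinfeld \cite{dr}. Over
${\bf Q}$, a free Lie algebra of such derivations is provided by a deep theorem
of Brown \cite{br}. The family we use is different, and its freeness is
elementary and holds over any ring.

\section{Preliminaries} \label{S:prelim}

Throughout, $\K$ is a commutative ring with $1\neq0$.

\subsection{Framed Linear Diagrams} \label{SS:framed}

Naming the chords of a diagram and reading their ends along the line gives a
word, and we will work with these words in place of pictures.

\begin{defn}
A {\bf framed linear diagram of degree n} is a word in which each of $n$
letters (the {\bf chords}) occurs twice, together with a {\bf framing}
$\ep(a)\in{\bf Z}_2$ for each chord $a$. The two occurrences of $a$ are its
{\bf ends}. Diagrams which differ by a renaming of the chords are the same.
\end{defn}

Inside a word, $[\xi,\eta]$ stands for $\xi\eta-\eta\xi$, expanded linearly.
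An iterated bracket of chord ends (possibly a single end) is a {\it Lie
monomial}.

\begin{defn}
$\LL$ is the $\K$-module spanned by framed linear diagrams, modulo the {\bf
framed 4-term relations}
\begin{equation} \label{E:4T}
\cdots[a,b]\cdots b\cdots \;=\; \cdots b\cdots[b,a']\cdots .
\end{equation}
Here $a'$ is the chord $a$ with its framing replaced by $\ep(a)+\ep(b)$. The
dotted parts, which contain the other end of this chord, are otherwise the
same on both sides.
\end{defn}

The relation is often written with the sign $(-1)^{\ep(b)}$ on one side.
Multiplying every diagram by $(-1)^{\sum\ep(a)}$ converts one version into the
other and respects concatenation, so our results hold for both.

Concatenation makes $\LL$ a graded algebra. There is also a coproduct
$$\Delta(D)=\sum_J D_J\otimes D_{J^c},$$
where $J$ runs over the sets of chords of $D$, and $D_J$ retains only the
chords in $J$. It respects (\ref{E:4T}): the terms which separate $a$ from $b$
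vanish on both sides, and the others give a relation in one tensor factor. So
$\LL$ is a connected graded bialgebra, and therefore has an antipode $S$.

\subsection{Trees and Wheels} \label{SS:trees}

We will encode a sequence of framings by a word in $x$ and $y$, with $x$ for
framing 0 and $y$ for framing 1.

\begin{defn}
Let $z_1\cdots z_n$ be a word in $x$ and $y$, and let $a_1,\dots,a_n$ be
chords with the corresponding framings. Let $c$ be one more chord, of framing
0. The {\bf tree} and the {\bf wheel} of the word are
\begin{eqnarray*}
T(z_1\cdots z_n)&=&[a_1,[a_2,\dots,[a_{n-1},a_n]\dots]]\;a_1a_2\cdots a_n,\\
W(z_1\cdots z_n)&=&\big[\,[a_1,[a_2,\dots,[a_n,c]\dots]]\,,c\,\big]\;a_1a_2\cdots a_n.
\end{eqnarray*}
They have degrees $n$ and $n+1$, respectively.
\end{defn}

\begin{prop} \label{P:prim}
Trees and wheels are primitive.
\end{prop}
{\sc Proof:} Each is a Lie monomial $\lambda$ followed by a single word, and
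every chord has an end in $\lambda$. Treat the ends in $\lambda$ as distinct
primitive generators of a tensor algebra. The term of $\Delta$ indexed by $J$
is obtained, by appending fixed words, from the component of the coproduct of
$\lambda$ which has the ends belonging to $J$ on the left. Since $\lambda$ is
primitive, this component is zero unless $J$ or $J^c$ is empty. $\Box$

\subsection{A Weight System} \label{SS:weight}

Let $\g=gl_N(\K)\oplus gl_N(\K)$, with the invariant form
$$\langle(x,y),(x',y')\rangle=\tr(xx')+\tr(yy'),$$
and let $\theta$ exchange the two summands. Choose dual bases $e_i$ and $e^i$,
and put
$$\Omega_\ep=\sum_i e_i\otimes\theta^\ep e^i .$$
Both $\Omega_0$ and $\Omega_1$ are symmetric tensors. Given a diagram $D$,
place the two factors of $\Omega_{\ep(a)}$ at the two ends of each chord $a$,
and multiply from left to right in the enveloping algebra $U(\g)$. Call the
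result $w_N(D)$.

\begin{prop} \label{P:weight}
The map $w_N$ is an algebra homomorphism from $\LL$ to $U(\g)$.
\end{prop}
{\sc Proof:} Invariance of the form gives $\sum[z,e_i]\otimes e^i=\sum
e_i\otimes[e^i,z]$ for all $z\in\g$. Applying $1\otimes\theta^\ep$, we get
$$\sum_i[z,e_i]\otimes\theta^\ep e^i=\sum_i e_i\otimes[\theta^\ep e^i,\theta^\ep z].$$
This is (\ref{E:4T}), with $\ep=\ep(b)$ and with $z$ the vector at the moving
end of $a$. Concatenation clearly goes to multiplication. $\Box$

\section{Diagrams Which Do Not Commute} \label{S:non}

In this section we will compute the leading terms of $w_N$ on trees and
wheels. They are traces of words in two matrices, and the leading term of a
commutator is the Poisson bracket of two such traces.

\subsection{Symbols} \label{SS:symbols}

Let $U_p\subset U(\g)$ be spanned by the products of at most $p$ elements of
$\g$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded algebra
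is the symmetric algebra of $\g$. We identify it with the ring of polynomials
in the entries of a generic pair of matrices $X=(x,y)$, by sending $u\in\g$ to
$\langle u,X\rangle$. The class of an element of $U_p$ modulo $U_{p-1}$ is its
{\it symbol}, a homogeneous polynomial of degree $p$.

If $u\in U_p$ and $u'\in U_q$ have symbols $f$ and $g$, then $[u,u']$ lies in
$U_{p+q-1}$ and has symbol
$$\{f,g\}=\langle X,[\nabla f,\nabla g]\rangle=\langle[X,\nabla f],\nabla g\rangle .$$
So if $\nabla f=(f_x,f_y)$, then $\{f,\cdot\}$ is the derivation which acts on
matrix entries by
\begin{equation} \label{E:der}
x\mapsto[x,f_x],\qquad y\mapsto[y,f_y].
\end{equation}
When $f$ is the trace of a word $v$, the matrix $f_x$ is the sum of $v''v'$
over all factorizations $v=v'xv''$, and similarly for $f_y$. We will write
$\overline f(x,y)=f(y,x)$.

\begin{prop} \label{P:symbol}
The images of $T(z_1\cdots z_n)$ and $W(z_1\cdots z_n)$ under $w_N$ lie in
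$U_{n+1}$. Their symbols are $h+\overline h$, where
\begin{eqnarray*}
h&=&\tr\big(x\cdot\ad_{z_1}\cdots\ad_{z_{n-1}}(z_n)\big)\quad\mbox{for the tree,}\\
h&=&\Tr(\ad_x\ad_{z_1}\cdots\ad_{z_n})\quad\mbox{for the wheel.}
\end{eqnarray*}
Here $\Tr$ is the trace of an operator on $gl_N$.
\end{prop}
{\sc Proof:} The Lie monomial contributes one element of $\g$, and the word
$a_1\cdots a_n$ contributes $n$ more. Since $\sum\langle e_i,X\rangle e^i=X$,
passing to the symbol replaces $a_j$ inside the Lie monomial by
$X_j=\theta^{\ep(a_j)}X$. For the tree we get $\langle
X,\ad_{X_1}\cdots\ad_{X_{n-1}}X_n\rangle$. For the wheel, with
$R=\ad_{X_1}\cdots\ad_{X_n}$, we get
$$\sum_i\langle X,[Re_i,e^i]\rangle=\sum_i\langle\ad_XRe_i,e^i\rangle,$$
the trace of $\ad_XR$ on $\g$. In each case the first summand of $\g$ gives
$h$ and the second gives $\overline h$. $\Box$

Writing each $\ad_z$ as left minus right multiplication, we find that for a
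word $v=v_1\cdots v_n$ with reverse $v^{\rm rev}$,
\begin{equation} \label{E:adtrace}
\Tr(\ad_{v_1}\cdots\ad_{v_n})=N\big(\tr v+(-1)^n\tr v^{\rm rev}\big)+\cdots ,
\end{equation}
where the omitted terms are products of two traces of nonempty words.

To see that such expressions are nonzero, we will use the following {\it test
matrices} of a word $u=u_1\cdots u_n$, defined for $N\geq n$. Let $x$ be the
sum of the matrix units $E_{i,i+1}$ over the positions $i$ where $u$ has the
letter $x$, and define $y$ likewise; the index $n+1$ is read as 1. At these
matrices:
\begin{itemize}
\item a nonempty word of length less than $n$ has trace 0;
\item the trace of a word $v$ of length $n$ counts the cyclic shifts of $u$
which equal $v$;
\item the $(1,1)$ entry of a word $v$ of length $n$ is 1 if $v=u$, and 0
otherwise.
\end{itemize}

\subsection{A Commutator of Degree Seven} \label{SS:seven}

Consider the elements
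\begin{eqnarray*}
A\;=\;T(yyx)&=&abcabc-acbabc-bcaabc+cbaabc,\\
B\;=\;W(yyy)&=&[[p,[q,[r,s]]],s]\,pqr,
\end{eqnarray*}
where $c$ and $s$ have framing 0 and the other chords have framing 1.

\begin{thm} \label{T:seven}
If $24\neq0$ in $\K$, then $AB\neq BA$. In particular, some diagram of degree
3 does not commute with some diagram of degree 4.
\end{thm}
{\sc Proof:} Put $f=\tr([x,y]^2)$ and $g=\tr(x^3y)$. By
Proposition~\ref{P:symbol} and (\ref{E:adtrace}), the symbol of $w_N(A)$ is
$-2f$, and that of $w_N(B)$ is $2N(g+\overline g)$ plus products of two traces
of nonempty words.

We have $g_x=x^2y+xyx+yx^2$ and $g_y=x^3$. So the derivation $\{g,\cdot\}$
sends $x$ to $[x^3,y]$ and $y$ to $[y,x^3]$, and it kills $z=x+y$. It follows
that it sends $[x,y]=-\ad_z x$ to $\ad_z^2(x^3)$. Hence
\begin{eqnarray*}
\{g,f\}&=&-2\tr\big(\ad_z(x)\ad_z^2(x^3)\big)\;=\;-2\tr\big(\ad_z^3(x)\,x^3\big)\\
&=&6\big(\tr(x^3z^2xz)-\tr(x^3zxz^2)\big)\\
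&=&6\big(\tr(x^3y^2xy)-\tr(x^3yxy^2)\big).
\end{eqnarray*}
For the last step, note that the two cyclic words are reverses of each other,
and that a cyclic word with at most two $y$'s is its own reverse.

Now let $N\geq7$, and evaluate at the test matrices of $x^3y^2xy$. Then
$\{g,f\}$ takes the value 6. The bracket $\{\overline g,f\}=\overline{\{g,f\}}$
takes the value 0, since its words have four $y$'s. By the Leibniz rule, the
bracket of $f$ with a product of two traces also takes the value 0, since each
term retains the trace of a short word as a factor. So the symbol of
$w_N(BA-AB)$ takes the value $-24N$, which is nonzero for $N=7$ or for $N=8$.
$\Box$

\subsection{A Free Subalgebra} \label{SS:free}

We now drop the assumption on $\K$. For $i\geq2$, let
$$T_i=T(y^i\,x^{2i+2}\,y^{i+1}\,x).$$
This is a primitive element of degree $4i+4$. Let $t_i$ be the symbol of
$w_N(T_i)$. It is the trace of a combination of cyclic words which does not
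depend on $N$, and we first find the words with the longest run of $x$'s.

\begin{prop} \label{P:runs}
Every cyclic word in $t_i$ has at least two $y$'s, and has no run of more than
$2i+3$ consecutive $x$'s. Those with a run of length $2i+3$ have the form
$$x^{2i+3}\,y^k\,x\,y^{2i+1-k},\qquad 1\leq k\leq 2i,$$
and the one with $k=1$ has coefficient 1.
\end{prop}
{\sc Proof:} Put $j=i+1$ and $m=2i+2$. By Proposition~\ref{P:symbol},
$t_i=h+\overline h$ with $h=(-1)^i\tr\big(\ad_y^i(x)\cdot\ad_x^m\ad_y^j(x)\big)$.
Expanding each power of $\ad$ by the binomial theorem gives
$$h=(-1)^j\sum_{q,r,s}(-1)^{q+r+s}\binom mq\binom ir\binom js
\tr\big(x^q\,y^sxy^{j-s}\,x^{m-q}\,y^rxy^{i-r}\big).$$
These words have $m+2$ letters $x$ and $m-1$ letters $y$. So the words of
$\overline h$ have only $m-1$ letters $x$, and can be ignored.

Apart from isolated letters, the term $(q,r,s)$ has two possible runs of
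$x$'s. The first is $x^q$, lengthened by one if $s=0$ and by one if $r=i$. The
second is $x^{m-q}$, lengthened by one if $s=j$ and by one if $r=0$. A run of
length $m+2$ occurs only for $(m,i,0)$ and $(0,0,j)$. These give the same
cyclic word with opposite signs, and cancel.

A word with a run of length $m+1$ has one other $x$, so it has the stated
form. The possibilities are:
$$\begin{array}{ll|ll}
(q,r,s)&k&(q,r,s)&k\\ \hline
(m,i,s),\ s>0&s&(0,r,j),\ r>0&r\\
(m,r,0),\ r<i&j+r&(0,0,s),\ s<j&i+s\\
(m-1,i,0)&j&(1,0,j)&i
\end{array}$$
Since $i\geq2$, we have $k=1$ only for $(m,i,1)$ and $(0,1,j)$. Their
coefficients are $j$ and $-i$, which add up to 1. $\Box$

With $f=t_i$, formula (\ref{E:der}) defines a derivation $\delta_i$ of the
free algebra $\K\langle x,y\rangle$. Order the words of each length
lexicographically, with $x>y$. The {\it leading word} of a nonzero homogeneous
element is the greatest word which occurs in it.

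\begin{prop} \label{P:indep}
The elements $\delta_{i_1}\cdots\delta_{i_l}(y)$, for all finite sequences
$i_1,\dots,i_l$ of integers $\geq2$, are linearly independent over $\K$.
\end{prop}
{\sc Proof:} Let $f=t_i$ and $v_i=yxy^{2i-1}$. By Proposition~\ref{P:runs},
every word of $f_x$ or $f_y$ contains a $y$, and the words of $f_x$ begin with
at most $2i+2$ letters $x$. A word of $f_y$ begins with $x^{2i+3}$ only if it
comes from deleting the $y$ just before a run of that length. So the leading
word of $f_y-f_x$ is $x^{2i+3}v_i$, with coefficient 1.

A word containing $y$ can be written as $x^byu$ with $b\geq0$, and then
$$\delta_i(x^byu)=-x^b(f_y-f_x)yu-f_xx^byu+x^by\big(f_yu+\delta_i(u)\big).$$
Every word here contains $y$. Those in the last two terms begin with fewer
than $b+2i+3$ letters $x$. So the leading word is $x^{b+2i+3}v_iyu$, with
coefficient $-1$. Moreover, the map $x^byu\mapsto x^{b+2i+3}v_iyu$ is strictly
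increasing on words of a given length.

By induction, $\delta_{i_1}\cdots\delta_{i_l}(y)$ has leading coefficient
$(-1)^l$, and its leading word is a power of $x$ followed by
$$v_{i_1}\cdots v_{i_l}\,y=y\,xy^{2i_1}\,xy^{2i_2}\cdots xy^{2i_l}.$$
This word determines the sequence. Homogeneous elements with distinct leading
words and invertible leading coefficients are independent. $\Box$

\begin{thm} \label{T:free}
The elements $T_2,T_3,T_4,\dots$ freely generate a free associative subalgebra
of $\LL$. In particular, $\LL$ is not commutative for any $\K$.
\end{thm}
{\sc Proof:} Since $\LL$ is a Hopf algebra, it has an adjoint action on
$U(\g)$:
$$D\cdot u=\sum w_N(D')\,u\,w_N(SD''),\qquad\mbox{where }\Delta(D)=\sum D'\otimes D''.$$
This makes $U(\g)$ a left $\LL$-module. By Proposition~\ref{P:prim}, $T_i$
acts as the commutator with $w_N(T_i)\in U_{4i+5}$. So it raises the
filtration by $4i+4$, which is its degree, and it acts on symbols as
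$\{t_i,\cdot\}$.

Suppose that $F(T_2,T_3,\dots)=0$ for a noncommutative polynomial $F$. As
$\LL$ is graded, we may assume that all monomials of $F$ give elements of the
same degree $n$. Let this relation act on $\g\subset U_1$, and take symbols in
degree $n+1$. We find that the element
$$F(\delta_2,\delta_3,\dots)(y)\in\K\langle x,y\rangle,$$
which is homogeneous of degree $n+1$, vanishes on generic $N\times N$
matrices. Taking $N=n+1$ and looking at the $(1,1)$ entry at the test matrices
of each word, we see that all its coefficients are zero. By
Proposition~\ref{P:indep}, $F=0$. $\Box$

\begin{cor}
If $\K$ is a field, then $\LL$ satisfies no polynomial identity, and its Lie
algebra of primitive elements contains a free Lie algebra of infinite rank.
\end{cor}

The same symbols also show that there are exponentially many primitives.

\begin{prop}
If $\K$ is a field, the primitive elements of degree $n\geq3$ form a space of
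dimension at least $2^n/(4n)-2^{n/2+1}$.
\end{prop}
{\sc Proof:} Cyclic shifts, reversal and the exchange of $x$ with $y$ generate
a group of order $4n$ acting on words of length $n$. A nontrivial element
fixes at most $2^{n/2+1}$ words, so the number of free orbits is at least the
stated bound. From each free orbit choose a word $xv$, and take $N\geq n$
nonzero in $\K$. By Proposition~\ref{P:symbol} and (\ref{E:adtrace}), the
symbol of $w_N(W(v))$ is $N$ at the test matrices of $xv$, and 0 at those of
the other chosen words. So these wheels are independent. $\Box$

\section{Even and Odd Chords} \label{S:low}

In this section we will show that Theorem~\ref{T:seven} gives the smallest
possible degree. This is a statement about $\LL$ itself, so we can no longer
use $w_N$. We will first rewrite the 4-term relation, then introduce the
appropriate Jacobi diagrams, and finally examine those of degree at most
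three. {\it From now on we assume that 2 is invertible in $\K$.}

\subsection{Sliding Along a Chord} \label{SS:slide}

\begin{defn}
An {\bf even} chord is half the sum of the same chord with framings 0 and 1.
An {\bf odd} chord is half their difference (framing 0 minus framing 1). The
{\bf parity} $|\xi|\in{\bf Z}_2$ of a Lie monomial is the number of ends of
odd chords in it.
\end{defn}

Diagrams made of even and odd chords span $\LL$, and a chord of framing 0 is
the sum of an even and an odd chord.

\begin{prop} \label{P:slide}
Let $\xi$ be a Lie monomial in the ends of even and odd chords, and let $c$ be
an even or odd chord with no end in $\xi$. Then
$$\cdots[\xi,c]\cdots c\cdots\;=\;\cdots c'\cdots[c',\xi]\cdots,
\qquad\mbox{where }|c'|=|c|+|\xi| .$$
The same holds with the two displayed positions in the opposite order.
\end{prop}
{\sc Proof:} The second statement is the first read backwards. Multiply
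(\ref{E:4T}) by $\frac14(-1)^{\alpha\ep(a)+\beta\ep(b)}$ and sum over the four
framings. Since
$$\alpha\ep(a)+\beta\ep(b)=\alpha\ep(a')+(\alpha+\beta)\ep(b),$$
this gives the result when $\xi$ is a single end of parity $\alpha$ and $c$
has parity $\beta$.

If $\xi=[\eta,\zeta]$, then $[\xi,c]=[\eta,[\zeta,c]]-[\zeta,[\eta,c]]$. By
induction we can slide the inner monomial, and then the outer one, in each
term. This leaves $c'$ in the first position, and in the second
$$[[c',\eta],\zeta]-[[c',\zeta],\eta]=[c',\xi].\qquad\Box$$

\begin{cor} \label{C:central}
An even Lie monomial can be moved past any subword which is itself a diagram.
Hence an element of $\LL$ which is a product of even Lie monomials is central.
Diagrams in which all chords have framing 0 are also central.
\end{cor}
{\sc Proof:} The commutator of $\xi$ with the subword is the sum of its
commutators with the individual ends. If $\xi$ is even, the two ends of each
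chord cancel by Proposition~\ref{P:slide}. If all chords of the subword have
framing 0, they cancel for any single end $\xi$, by (\ref{E:4T}). $\Box$

\subsection{Jacobi Diagrams with Parities} \label{SS:jacobi}

The following construction adapts the one in \cite{bn}. Versions whose edges
are labeled by elements of a group appear, for example, in \cite{hm}. We give
a proof in the form we need.

\begin{defn}
A {\bf Jacobi diagram} is a graph with trivalent vertices and univalent
vertices ({\bf legs}), with at least one leg in each component. The legs are
ordered along a line, and each trivalent vertex has a cyclic order on its
half-edges. Each edge is even or odd, and each trivalent vertex meets an even
number of odd half-edges. The degree is half the number of vertices.
\end{defn}

A leg has the parity of its edge, so every component has an even number of odd
legs.

To turn a Jacobi diagram into an element of $\LL$, choose an {\it outgoing}
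edge at each trivalent vertex, so that following outgoing edges always leads
to a leg. Cut all the other edges in half, and regard them as chords. Each leg
is now the root of a binary tree whose leaves are chord ends. Read this tree
as a Lie monomial: a vertex with cyclic order (outgoing edge, $e$, $e'$) forms
the bracket of the monomials arriving along $e$ and $e'$. The parity of each
monomial is that of the edge which carries it. Finally, multiply the monomials
in the order of the legs.

\begin{prop} \label{P:jacobi}
The resulting element of $\LL$ does not depend on the choice of outgoing
edges. These elements satisfy the AS, IHX and STU relations of \cite{bn},
where the parity of the new edge in IHX or STU is the one forced by the other
edges.
\end{prop}
{\sc Proof:} We can pass from one choice to another by changing one vertex at
a time, in order of increasing distance from the legs under the second choice.
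Each intermediate choice is allowed, because a path which reaches a changed
vertex continues through changed vertices to a leg.

So suppose that two choices differ only at a vertex with cyclic order
$(e_1,e_2,e_3)$, the outgoing edge being $e_1$ in the first and $e_3$ in the
second. Neither choice has a cycle. Therefore $e_3$ is cut in the first, $e_1$
is cut in the second, and the monomial $\xi$ arriving along $e_2$ involves
neither of these edges. The first choice puts $[\xi,c]$ at the far end of
$e_1$ and $c$ at the far end of $e_3$. The second puts $c'$ and $[c',\xi]$ in
these places. They agree by Proposition~\ref{P:slide}.

The AS relation is the antisymmetry of the bracket. For STU, make the edge to
the leg outgoing at the vertex concerned; the relation becomes
$[\xi,\eta]=\xi\eta-\eta\xi$. For IHX, contract the middle edge and choose
outgoing edges in the contracted graph. This induces a choice for each of the
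three diagrams, and the relation becomes the Jacobi identity. $\Box$

We record three consequences.
\begin{itemize}
\item[(J1)] $\LL$ is generated by connected Jacobi diagrams. Indeed, STU lets
us separate the components along the line, modulo diagrams with fewer
components.
\item[(J2)] Permuting the legs of a connected diagram changes it by connected
diagrams of the same degree with fewer legs. If some permutation also changes
its sign, then the diagram is a combination of such diagrams. In this case we
call it {\it reducible}.
\item[(J3)] An even leg can be moved past any element of $\LL$, and a diagram
with only even legs is central. This is Corollary~\ref{C:central}.
\end{itemize}
By AS, a diagram is reducible if two legs of the same parity are joined to one
vertex, and it is zero if some edge joins a vertex to itself.

\subsection{Commutativity Through Degree Six} \label{SS:six}

The diagrams which need attention have exactly two odd legs, and it is
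convenient to write them in matrix notation. An index will stand for a free
odd half-edge, a repeated index joins two such half-edges, and legs are placed
on the line in the order in which they are written.

Let $P_b$ be an odd edge from a leg to the free end $b$. Let $M_{bc}=-M_{cb}$
be a trivalent vertex with free ends $b$, $c$ and an even leg, oriented so
that STU reads
\begin{equation} \label{E:PP}
P_bP_c-P_cP_b=M_{bc}.
\end{equation}
A {\it block} $\Phi_{bc}$ is a linear combination of connected graphs with
parities, having two free odd ends and no legs. It is {\it symmetric} if
$\Phi_{bc}=\Phi_{cb}$. A second application of STU gives
\begin{equation} \label{E:PM}
P_bM_{bc}+M_{cb}P_b=C_{cb}P_b ,
\end{equation}
where $C$ is the symmetric block with two vertices joined by one even and one
odd edge (suitably oriented).

Applying IHX at each vertex of a block moves an attached even edge from one
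end of the block to the other, exactly as for ordinary Jacobi diagrams
\cite{bn}; no parities change in the process. So every block commutes with
$M$. In each graph of a block, the free ends are joined by a path of odd
edges, and all other edges meeting this path are even. Moving a second block
along the path, we see that any two blocks commute.

If $G$ is a polynomial in $M$ with blocks as coefficients, we write $\langle
G\rangle=P_bG_{bc}P_c\in\LL$.

\begin{prop} \label{P:blocks}
If $\Phi$ is a symmetric block, then $\langle\Phi\rangle$ commutes with every
$\langle G\rangle$.
\end{prop}
{\sc Proof:} Let $Q=\langle\Phi\rangle$. By (\ref{E:PP}), and since $\Phi$ is
symmetric and commutes with $M$,
$$[Q,P_c]=\Phi_{ab}(P_aM_{bc}+M_{ac}P_b)=\Phi_{cd}(P_bM_{bd}-M_{db}P_b).$$
Put $H=\Phi(2M-C)$. Using (\ref{E:PM}) to eliminate either term on the right,
we get
$$[Q,P_c]=P_bH_{bc}=-H_{cb}P_b .$$
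By (J3), $Q$ commutes with the legs of $G$, which are even. Hence
$$[Q,\langle G\rangle]=[Q,P_b]\,G_{bc}P_c+P_bG_{bc}\,[Q,P_c]
=\langle HG\rangle-\langle GH\rangle=0.\qquad\Box$$

\begin{thm} \label{T:six}
Suppose that 2 is invertible in $\K$. Every element of $\LL$ of degree at most
2 is central, and any two elements of degree 3 commute. So all commutators of
degree at most 6 vanish.
\end{thm}
{\sc Proof:} By (J1) it is enough to consider connected diagrams. By (J2) and
induction on the number of legs, we may discard the reducible ones. By (J3) we
may assume that there are odd legs, and hence at least two of them.

In degree 1 this leaves an odd chord. It is the difference of a chord of
framing 0 and an even chord, so it is central.

In degree 2, a diagram with three legs has two of the same parity at its one
trivalent vertex, and is reducible. This leaves $\langle C\rangle$, which up
to sign is $[a,b][a,b]$ with $a$ even and $b$ odd. The sum of $[a,b][a,b]$
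over the four choices of parities has only chords of framing 0, so it is
central. The two terms with $|a|=|b|$ are central by
Corollary~\ref{C:central}, and the other two are equal. So $\langle C\rangle$
is central.

In degree 3 there are three cases.

{\it Four legs.} The diagram has two trivalent vertices, each joined to two
legs. It is reducible unless each vertex has one even and one odd leg. In that
case it is $\pm\langle M^2\rangle$, after a permutation of the legs.

{\it Three legs.} Two of the legs are odd, and the diagram has one cycle. If
the cycle has length one, the diagram is zero. If it has length three,
exchanging the odd legs reflects the triangle, preserving parities and
reversing all three cyclic orders. So the diagram is reducible. If it has
length two, then either both odd legs are joined to one vertex, or the diagram
is $\pm\langle CM\rangle$ after a permutation of the legs. It is reducible in
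both cases, because $CM=MC$ is antisymmetric.

{\it Two legs.} The diagram is $\langle\Phi\rangle$ for a block $\Phi$. By
STU, replacing $\Phi$ by its symmetric part changes it by diagrams with a
single leg. That leg is even, so these diagrams are central.

Thus the degree 3 part of $\LL$ is spanned by central elements, the elements
$\langle\Phi\rangle$ with $\Phi$ symmetric, and the one element $\langle
M^2\rangle$. These commute with each other by Proposition~\ref{P:blocks}.
$\Box$

\begin{cor}
Over a field of characteristic other than 2 and 3, the least degree of a
nonzero commutator in $\LL$ is 7.
\end{cor}

{\it Remark:} We have not determined this least degree in characteristics 2
and 3, where Theorem~\ref{T:free} shows that it is at most 28. Also, closing
the line into a circle kills every commutator. So our results do not decide
whether Lando's coalgebra of framed diagrams on a circle has a compatible
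product of some kind other than connected sum.

\end{document}
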